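# Robust polynomial-time graph matching with arbitrary outlier nodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph matching is the problem of recovering a hidden correspondence between the nodes of two correlated graphs. We extend the dense correlated Erdős–Rényi model by allowing outlier nodes, with arbitrary edges, in both graphs. An adversary may also alter a small constant fraction of the remaining node pairs. We propose a procedure that guesses a constant number of matched nodes, solves a semidefinite program and thresholds the solution.

For every constant correlation and every constant ratio of outliers to inliers, the procedure runs in polynomial time and returns a list of estimates. One of them is exact on the inliers whose edges were not heavily altered. If the outliers form a small constant fraction, a single estimate suffices. To our knowledge, earlier polynomial-time guarantees allowed only a vanishing fraction of corrupted nodes. The same method gives an additive polynomial-time approximation scheme for aligning a dense random graph with a completely arbitrary graph.

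## 1. Introduction

Two networks often describe the same objects under different labels. Examples include the users of two social platforms and the proteins of two related species. The standard model for aligning them is the correlated Erdős–Rényi model of Pedarsani and Grossglauser (2011).

Fix a density $q\in(0,1)$ and a correlation $\rho\in(0,1]$. Two graphs on $[n]=\{1,\dots,n\}$ are generated as follows. Independently for each pair of nodes, the two edge indicators are Bernoulli$(q)$ variables with correlation $\rho$. Their covariance is
$$\gamma=\rho q(1-q).$$
Let $W,W'$ be the adjacency matrices with $q$ subtracted from each off-diagonal entry. The graphs are observed after an unknown relabeling.

The information-theoretic limits of this model are well understood [Cullina and Kiyavash (2016), Wu, Xu and Yu (2022)]. Efficient methods fall into several groups. Degree profiles [Ding et al. (2021)] and spectral methods [Fan et al. (2023)] are proved to work when $\rho\to1$. Mao, Rudelson and Tikhomirov (2023) allow small constant noise in sparse graphs. Tree counting [Mao et al. (2023)] works when $\rho^2$ exceeds Otter's constant, about $0.338$. For dense models, the iterative algorithms of Ding and Li (2022, 2023) work for every constant $\rho>0$.

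These analyses depend on the exact distribution of the data, and much less is known under corruption. Ameen and Hajek (2024) obtained information-theoretic results for corrupted nodes, using estimators that are not known to be efficiently computable. The closest algorithmic result is that of Li (2024), for Gaussian matrices with constant correlation. It tolerates a perturbation of an $\varepsilon n\times\varepsilon n$ principal submatrix when $\varepsilon=o((\log n)^{-20})$. Constant fractions of corruption can be handled with the assignment algorithm of Arora, Frieze and Kaplan (2002), which takes time $n^{O(\log n)}$. This leaves the following question.

> Can correlated random graphs be matched in polynomial time when a constant fraction of their nodes and edges is controlled by an adversary?

We show that dense graphs can. Our starting point is the treatment of outliers in community detection by Cai and Li (2015). They limit the influence of corrupted data through entrywise constraints and a diagonal penalty in a semidefinite program. They then prove exactness on the inlier block alone, leaving the solution on the outliers unspecified. We carry this plan over to a program indexed by pairs of nodes.

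### 1.1. Generalized correlated Erdős–Rényi model

After seeing both random graphs, an adversary does three things.

1. It changes the edge status of at most $\varepsilon n^2$ pairs of nodes, counted over both graphs.
2. It adds $m$ *outliers* to each graph and chooses all edges incident to them.
3. It labels the $N=n+m$ nodes of each graph arbitrarily.

The original nodes are the *inliers*. Subtracting $q$ off the diagonal, we observe
$$A=\Pi\begin{bmatrix}W+\Delta&Z\\ Z^\top&O\end{bmatrix}\Pi^\top,\qquad B=\Pi'\begin{bmatrix}W'+\Delta'&Z'\\ Z'^\top&O'\end{bmatrix}\Pi'^\top. \tag{1.1}$$
Here $\Pi,\Pi'$ are permutation matrices, and $\Delta,\Delta'$ record the altered pairs. All entries of $A$ and $B$ lie in $[-1,1]$.

Each inlier gives one *true pair*, consisting of its two labels. Let $d_x$ be the number of altered pairs at inlier $x$, counted over both graphs. We call $x$ *damaged* if $d_x>\gamma n/16$. At most $32\varepsilon n/\gamma$ inliers are damaged.

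The model includes the following situations.

- *Corrupted nodes.* All edges of some nodes are rewritten.
- *Partial overlap.* The networks share only a small constant fraction of their nodes, and nothing is known about the rest.
- *Impostors.* Outliers copy the neighborhoods of inliers, or form two other matching graphs.
- *Gaussian matrices.* Taking signs of Wigner matrices with correlation $\rho_0$ gives $q=1/2$ and $\rho=(2/\pi)\arcsin\rho_0$. Each perturbed entry alters at most one pair.

### 1.2. Organization of the paper

Section 2 describes the procedure and Section 3 states its guarantees. Section 4 discusses limitations. All proofs are in Section 5.

## 2. Methodology

The parameters $n,q,\rho$ are taken as known, and $\alpha\in(0,1]$ is a constant with $n\ge\alpha N$. A *pair* $(x,y)$ consists of a node of the first graph and a node of the second. A *matching* is a set of pairs with no node repeated, and its value is
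$$\operatorname{val}(\sigma)=\sum_{(x,y),(u,v)\in\sigma}A_{xu}B_{yv}.$$

For a sequence $T$ of pairs, called *seeds*, define
$$\Gamma(T)=\Big\{(x,y):\ \frac1{|T|}\sum_{(u,v)\in T}A_{xu}B_{yv}\ge\frac\gamma2\Big\}. \tag{2.1}$$
About $\log N$ random true seeds make $\Gamma(T)$ exact on the undamaged inliers, but guessing that many takes quasi-polynomial time. A constant number of seeds can be guessed, but they leave a constant fraction of the false pairs in $\Gamma(T)$. We use convex optimization to close this gap.

### 2.1. Convex optimization

Fix a set $\Gamma$ of pairs. The variable is a matrix $M\succeq0$ indexed by pairs and vanishing outside $\Gamma\times\Gamma$. It is the second moment matrix of a random matrix $X$ supported on $\Gamma$, that is, $M_{xy,uv}=\mathbb E X_{xy}X_{uv}$. We call $X$ *flat* if
$$\mathbb E XX^\top\preceq I\quad\text{and}\quad\mathbb E X^\top X\preceq I.$$
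These are linear matrix inequalities in $M$, and the indicator matrix of any matching satisfies them. Define
$$w_x=\sum_yM_{xy,xy},\qquad P_{xu}=\sum_{y,v}M_{xy,uv},\qquad R_{xu}=A_{xu}\sum_{y,v}B_{yv}M_{xy,uv}.$$
For a matching, $w$ marks the matched nodes, $P=ww^\top$, and $R$ is the entrywise product of the two aligned matrices. The program is
$$\begin{aligned}\min\quad&\|M\|_F^2+\lambda N\|w\|^2\\ \text{subject to}\quad&\text{(a) } M\succeq0\text{ and }X\text{ is flat},\\ &\text{(b) } M\ge0\text{ entrywise and }P_{xu}\le w_x\text{ for all }x,u,\\ &\text{(c) } P\succeq ww^\top\text{ and }\textstyle\sum_xw_x\ge\zeta n,\\ &\text{(d) } R-\gamma P+2\kappa n\operatorname{Diag}(w)\succeq0.\end{aligned}\tag{2.2}$$
Constraint (b) bounds the effect of altered pairs. Constraint (d) demands correlation on every block of nodes, so the outliers cannot supply it on behalf of the inliers. The penalty on $w$ discourages solutions that use only outliers.

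The tuning parameters are the constants
$$\zeta=\frac\gamma{100},\quad \kappa=\frac{\alpha\gamma\zeta^2}{12},\quad a=\frac{\gamma(\alpha\zeta)^4}8,\quad\lambda=\frac{a^4}{32},\quad\theta=\frac{\lambda(\alpha\zeta)^2}2 .$$
With $\delta=\delta(a)$ from Lemma 5.4, put $K=\lceil32\gamma^{-2}\log(4/\delta)\rceil$ and $L=\lceil96\gamma^{-2}\log N\rceil$. For every sequence $T$ of $K$ pairs, we carry out two steps.

*Step 1.* Solve (2.2) with $\Gamma=\Gamma(T)$, skipping $T$ if the program is infeasible. For the solution $\widehat M$, set
$$H=\{(x,y):\widehat M_{xy,xy}\ge\theta\}.$$

*Step 2.* If $H$ is nonempty, draw a sequence $T'$ of $L$ independent uniform elements of $H$, and add $\Gamma(T')$ to the output list. Do this $\lceil N(2/(\alpha\theta))^L\rceil$ times.

When a single estimate is wanted, we finish with one more step.

*Step 3.* Take a maximal matching in each set on the list, and let $\widehat\sigma$ be one of largest value. Output a maximal matching in $\Gamma(\widehat\sigma)$.

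The total running time is $N^{O(\gamma^{-2}\log(1/(\alpha\gamma)))}$.

**Remark 2.1.** Several ingredients are borrowed. Semidefinite relaxations indexed by pairs are classical for quadratic assignment [Zhao et al. (1998)]. The flatness constraints, and the fourth-moment truncation used below, come from work on the noncommutative Grothendieck inequality [Haagerup (1985), Naor, Regev and Vidick (2014)]. Minimizing a norm of the moments to force overlap with an unknown solution is due to Karmalkar, Klivans and Kothari (2019) and Raghavendra and Yau (2020). Ding and Li also start from a constant number of guessed seeds.

**Remark 2.2.** We describe the convex programs as if they were solved exactly. It suffices to relax the constraints by $N^{-C}$ and solve to that accuracy with the ellipsoid method. Each objective is strongly convex in the variables that are thresholded. The resulting errors are therefore absorbed by constant-factor changes in the parameters.

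## 3. Theoretical guarantees

Throughout, $q,\rho,\alpha$ are fixed, $n\to\infty$, and $c,C$ are positive numerical constants. Each theorem refers to one event for the random graphs, of probability $1-o(1)$, that does not depend on the adversary. On this event, the algorithm succeeds with probability $1-o(1)$ against every adversary.

**Theorem 3.1.** *Suppose that $n\ge\alpha N$ and $\varepsilon\le c\alpha\gamma^4$. The list produced by Steps 1 and 2 contains a set $\widehat\Gamma$ with the following property. If $x$ and $y$ are undamaged inliers of the first and second graph, then $(x,y)\in\widehat\Gamma$ if and only if $(x,y)$ is a true pair.*

The outliers may thus outnumber the inliers by any constant factor. As in Cai and Li (2015), nothing is asserted about pairs that involve an outlier. Some such exception is needed, because an outlier can be an exact twin of an inlier. For the same reason, any single matching must in general miss order $m$ true pairs.

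**Theorem 3.2.** *Suppose that $m\le c\gamma^2n$ and $\varepsilon\le c\gamma^4$, and take $\alpha=1/2$. The output of Step 3 contains all but at most $2m+3b$ true pairs, where $b\le32\varepsilon n/\gamma$ is the number of damaged inliers.*

Consider again a perturbation of an $\varepsilon'n\times\varepsilon'n$ principal submatrix of each matrix. Then $m=0$, $\varepsilon\le\varepsilon'^2$ and $d_x\le2\varepsilon'n$. Theorem 3.2 recovers the entire permutation whenever $\varepsilon'\le c\gamma^2$. The condition $\varepsilon'=o((\log n)^{-20})$ of Li (2024) is therefore replaced by a constant.

If one graph is uncorrupted, no assumption on the other is needed.

**Theorem 3.3.** *Fix $\eta\in(0,1)$ and let $G\sim G(n,q)$. There is a randomized algorithm with running time $n^{\operatorname{poly}(1/\eta)}$ and the following guarantee. Given $G$ and any graph $G'$ on $n$ nodes, which may depend on $G$, it finds a bijection whose number of edge disagreements is within $\eta n^2$ of the minimum.*

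For two arbitrary graphs, Arora, Frieze and Kaplan (2002) achieve this accuracy in time $n^{O(\eta^{-2}\log n)}$. Theorem 3.3 shows that randomness in just one of the graphs makes the problem polynomial.

**Remark 3.1.** All three results rest on Lemma 5.4, which can be explained as follows. The matrix $W$ carries order $n^2$ independent bits. Matrices supported on a $\delta$ fraction of the pairs have much smaller metric entropy. Consequently, nearly orthogonal matrices $X$ of this kind give nearly orthogonal copies $X^\top WX$. An average of many different copies is small, and so it cannot correlate with $B$, however $B$ was chosen. A solution that matches many inliers must therefore have large Frobenius norm. Optimality then forces it to overlap the true matching.

## 4. Discussion

Our results are confined to dense graphs. The union bound in Lemma 5.4 needs $W$ to have order $n^2$ bits of entropy. We do not obtain a robust version of the result of Ding and Li (2023) for polynomially small densities.

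The exponents in the running times are large, and we make no claim of practical efficiency. The tolerances $\gamma^2$ and $\gamma^4$ in Theorem 3.2 have not been optimized. Finding the sharp breakdown point when both graphs are corrupted remains open.

## 5. Proofs

### 5.1. Notation

We write $\|\cdot\|$ for the operator or Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $\circ$ for the entrywise product. The indicator vector of a set $S$ is $\mathbf 1_S$. Constants may change from line to line, and $n$ is always sufficiently large.

The procedure does not use the node labels. We therefore assume that the inliers are $[n]$ in both graphs and that the true pairs are $(x,x)$.

### 5.2. Preliminaries

We use Hoeffding's inequality in the following form. An average of $k$ independent variables in $[-1,1]$ exceeds its mean by $t$ with probability at most $e^{-kt^2/2}$. We also use McDiarmid's bounded difference inequality and three further results.

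**Lemma 5.1** [Vershynin (2018), Corollary 4.4.8]. *Let a symmetric $n\times n$ matrix have independent centered entries in $[-2,2]$ on and above the diagonal. Its norm is at most $C_0\sqrt n$ with probability at least $1-4e^{-n}$.*

**Lemma 5.2** [Hanson–Wright; Rudelson and Vershynin (2013)]. *If $\xi$ has independent centered coordinates in $[-1,1]$, then for every fixed matrix $Q$ and $t>0$,*
$$\mathbb P\big(|\xi^\top Q\xi-\mathbb E\,\xi^\top Q\xi|>t\big)\le2\exp\big(-c\min\{t^2/\|Q\|_F^2,\ t/\|Q\|\}\big).$$

**Lemma 5.3** [Exact matching; Mulmuley, Vazirani and Vazirani (1987)]. *Let a graph on $n$ nodes have integer edge weights of absolute value at most $U$. A randomized algorithm running in time $\operatorname{poly}(n,U)$ finds a perfect matching of any prescribed total weight, if one exists. Its failure probability can be made exponentially small.*

### 5.3. Supporting lemmas

**Lemma 5.4.** *Fix $a\in(0,1)$, let $\delta=\delta(a)=(a^2/C)^{11}$, and let $N\ge n$. With probability $1-o(1)$, the matrix $W$ has the following property.*

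*Let $\Gamma\subset[n]\times[N]$ be any set with $|\Gamma|\le\delta N^2$. Let $X,Y$ be any jointly distributed flat $n\times N$ random matrices supported on $\Gamma$, and let $M$ be the second moment matrix of $X$. Then*
$$\|\mathbb E X^\top WY\|_F\ge aN\quad\Longrightarrow\quad\|M\|_F\ge a^2N/4 .$$
*Here $W$ is held fixed in the expectation. Both $\Gamma$ and the law of $(X,Y)$ may depend on $W$.*

*Proof.* Put $\tau=C/a^2$, so that $\delta=\tau^{-11}$. Assume that $\|W\|\le C_0\sqrt N$. For a matrix $U$, let $\bar U$ be obtained by replacing each singular value $s$ with $\min(s,\tau)$. This is the Euclidean projection onto $\{\|\cdot\|\le\tau\}$, so it is 1-Lipschitz in Frobenius norm.

Let $\mathcal S$ be the set of $n\times N$ matrices with at most $\delta N^2$ nonzero entries and Frobenius norm at most $\sqrt{2N}$.

*A uniform bound.* Define
$$F(U,V,U',V')=\langle\bar U^\top W\bar V,\ \bar U'^\top W\bar V'\rangle .$$
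We claim that, with probability $1-o(1)$,
$$F(U,V,U',V')\le2N|\langle\bar U,\bar U'\rangle|+C_1N^2/\tau\qquad\text{for all }U,V,U',V'\in\mathcal S. \tag{5.1}$$

Fix the four matrices, and set $Z_1=\bar U\bar U'^\top$ and $Z_2=\bar V\bar V'^\top$. Both have norm at most $\tau^2$, and $F=\operatorname{tr}(WZ_1WZ_2^\top)$. Averaging over $W$ gives
$$\mathbb E_WF=q(1-q)\Big(\operatorname{tr}Z_1\operatorname{tr}Z_2+\operatorname{tr}(Z_1Z_2)-2\sum_i(Z_1)_{ii}(Z_2)_{ii}\Big).$$
Since $\operatorname{tr}Z_1=\langle\bar U,\bar U'\rangle$ and $|\operatorname{tr}Z_2|\le2N$, this is at most $2N|\langle\bar U,\bar U'\rangle|+3\tau^4N$.

Next, $|F|\le\tau^4\|W\|_F^2$. So $F$ is a quadratic form in the upper entries of $W$, whose symmetric matrix has norm at most $2\tau^4$ and Frobenius norm at most $2\tau^4n$. By Lemma 5.2,
$$\mathbb P(F>\mathbb E_WF+N^2/\tau)\le2\exp(-cN^2/\tau^{10}).$$

Choose a support first, and then a net of the ball on that support. This gives a net of $\mathcal S$ with radius $\sqrt N/\tau^3$ and size at most $(4e\tau^3/\delta)^{\delta N^2}$. The logarithm of the number of quadruples from the net is at most $4\tau^{-11}N^2\log(4e\tau^{14})$. This is below $cN^2/(2\tau^{10})$ when $C$ is large, so the deviation bound holds on the whole net.

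Moving one argument by $\sqrt N/\tau^3$ changes $F$ by at most
$$\frac{\sqrt N}{\tau^3}\cdot\|W\|\tau\cdot\tau\|W\|\sqrt{2N}=O(N^2/\tau).$$
It changes $2N|\langle\bar U,\bar U'\rangle|$ by $O(N^2/\tau^3)$. This proves (5.1). From now on $W$ is fixed.

*Truncation.* The statement involves only the joint second moments of $(X,Y)$. By diagonalizing them, we may assume that $(X,Y)=\sum_s\xi_s(X_s,Y_s)$. Here the $\xi_s$ are independent uniform signs, and the pairs $(X_s,Y_s)$ are mutually orthogonal and supported on $\Gamma$. Then $\|X\|_F^2+\|Y\|_F^2$ is constant, and it is at most $2N$ by flatness. Hence $X,Y\in\mathcal S$ always.

Expanding the fourth moment gives
$$\mathbb E\operatorname{tr}(XX^\top)^2\le\Big\|\sum_sX_sX_s^\top\Big\|_F^2+\Big\|\sum_sX_s^\top X_s\Big\|_F^2+\sum_{s,t}\operatorname{tr}(X_sX_t^\top)^2\le3N .$$
For the third term we used $\operatorname{tr}(Z^2)\le\|Z\|_F^2$, which bounds it by the second. Since $(s-\tau)_+\le s^2/(4\tau)$, it follows that
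$$\mathbb E\|X-\bar X\|_F^2\le N/\tau^2, \tag{5.2}$$
and the same holds for $Y$. Moreover, $\bar X$ and $\bar Y$ are flat.

Put $\Phi=\mathbb EX^\top WY$ and $\bar\Phi=\mathbb E\bar X^\top W\bar Y$. For any $Q$ with $\|Q\|_F=1$,
$$\langle\Phi-\bar\Phi,Q\rangle=\mathbb E\langle W(X-\bar X),YQ^\top\rangle+\mathbb E\langle W(Y-\bar Y),\bar XQ\rangle .$$
Flatness gives $\mathbb E\|YQ^\top\|_F^2\le1$ and $\mathbb E\|\bar XQ\|_F^2\le1$. By Cauchy–Schwarz and (5.2), $\|\Phi-\bar\Phi\|_F\le2C_0N/\tau$.

Similarly, $\langle\Phi,Q\rangle=\mathbb E\langle WY,XQ\rangle\le\|W\|_F\le N$, and the same bound holds for $\bar\Phi$. Therefore
$$\|\Phi\|_F^2\le\|\bar\Phi\|_F^2+4C_0N^2/\tau .$$

*Conclusion.* Let $(X',Y')$ be an independent copy of $(X,Y)$. Then $\|\bar\Phi\|_F^2=\mathbb EF(X,Y,X',Y')$ and $\mathbb E\langle X,X'\rangle^2=\|M\|_F^2$. By (5.2),
$$\mathbb E|\langle\bar X,\bar X'\rangle|\le\|M\|_F+3N/\tau .$$
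Applying (5.1), we obtain
$$\|\Phi\|_F^2\le2N\|M\|_F+C_2N^2/\tau .$$
Here $C_2$ does not depend on $C$, so taking $C\ge2C_2$ proves the lemma. ∎

**Lemma 5.5.** *With probability $1-o(1)$, the following hold.*

1. *The matrices $W$ and $W\circ W'-\gamma\mathbf 1\mathbf 1^\top$ have norm at most $(C_0+1)\sqrt n$.*
2. *For all $x,y\in[n]$, $\ \big|\frac1n\sum_uW_{xu}W'_{yu}-\gamma\mathbf 1\{x=y\}\big|\le\gamma/24$.*
3. *Every matching $\sigma\subset[n]^2$, with $f(\sigma)$ true pairs, satisfies*
$$\Big|\sum_{(x,y),(u,v)\in\sigma}W_{xu}W'_{yv}-\gamma f(\sigma)^2\Big|\le2n^{1.6}.$$

*Proof.* Part 1 follows from Lemma 5.1.

In part 2, the terms $u=x$ and $u=y$ vanish, and the others are independent. Hoeffding's inequality and a union bound apply.

In part 3, only true pairs and transpositions contribute to the mean, which is within $n$ of $\gamma f(\sigma)^2$. Resampling one pair of nodes changes the sum by at most 8. By McDiarmid's inequality, a deviation of $n^{1.6}$ has probability at most $2\exp(-n^{1.2}/16)$. There are at most $(n+1)^n$ matchings. ∎

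### 5.4. Proof of Theorem 3.1

We work on the events of Lemmas 5.4 and 5.5. Let $S=\{x\in[n]:d_x\le\kappa n\}$. The nodes of $S$ are undamaged. Since $\sum_xd_x\le2\varepsilon n^2$, the assumption on $\varepsilon$ gives $|[n]\setminus S|\le\zeta n$.

Define $s(x,y)=\frac1n\sum_{u\in[n]}A_{xu}B_{yu}$. For inliers, the alterations change this quantity by at most $(d_x+d_y)/n$. Hence
$$|s(x,y)-\gamma\mathbf 1\{x=y\}|\le\gamma/6\qquad\text{for all undamaged inliers }x,y. \tag{5.3}$$

#### 5.4.1. Choice of seeds

Let $T$ consist of $K$ independent uniform true pairs. The average in (2.1) then has mean $s(x,y)$. By the choice of $K$, it deviates by $\gamma/4$ in a given direction with probability at most $\delta/4$.

Fix $y\in[N]$, and put $b_y=(B_{yu})_{u\in[n]}$. If $x\in S$ and $s(x,y)>\gamma/4$, then $(Wb_y)_x\ge\gamma n/8$. Since $\|Wb_y\|^2=O(n^2)$, only $O(\gamma^{-2})$ nodes $x$ have this property.

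It follows that $\Gamma(T)\cap(S\times[N])$ has expected size at most $\delta N^2/4+O(N/\gamma^2)$. By (5.3), the expected number of $x\in S$ with $(x,x)\notin\Gamma(T)$ is at most $\delta n/4\le\zeta n/4$. By Markov's inequality, some $T$ gives a set $\Gamma=\Gamma(T)$ with
$$|\Gamma\cap(S\times[N])|\le\delta N^2,\qquad\#\{x\in S:(x,x)\notin\Gamma\}\le\zeta n. \tag{5.4}$$
The procedure tries this $T$, and we fix it from now on.

#### 5.4.2. Solution candidates

Let $I\subset\{x\in S:(x,x)\in\Gamma\}$ satisfy $|I|\ge\zeta n$. Such sets exist by (5.4). Let $z$ be the indicator vector of the pairs $(x,x)$ with $x\in I$. We claim that $M^I=zz^\top$ is feasible for (2.2).

Here $w=\mathbf 1_I$ and $P=ww^\top$, so (a)–(c) hold. The matrix $R-\gamma P$ is the restriction of $A\circ B-\gamma\mathbf 1\mathbf 1^\top$ to $I\times I$. On this block, $A\circ B-W\circ W'$ is symmetric with absolute row sums at most $\kappa n$. By Lemma 5.5,
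$$\|R-\gamma P\|\le\kappa n+O(\sqrt n)\le2\kappa n,$$
which gives (d).

#### 5.4.3. Feasible points with mass on the inliers

Put $s_0=\zeta^2n^2/(2N)$. We show that every feasible $M$ satisfies
$$\sum_{x\in S}w_x\ge s_0\quad\Longrightarrow\quad\|M\|_F^2\ge2\lambda N^2. \tag{5.5}$$

Write $t=\sum_{x\in S}w_x$. Constraints (c) and (d) give
$$\mathbf 1_S^\top R\mathbf 1_S\ge\gamma t^2-2\kappa nt.$$
Let $X_S$ be the $n\times N$ matrix that agrees with $X$ on the rows in $S$ and is zero elsewhere. It is flat. Put $\Phi=\mathbb EX_S^\top WX_S$. By (b),
$$|\mathbf 1_S^\top R\mathbf 1_S-\langle\Phi,B\rangle|\le\sum_{x,u\in S}|\Delta_{xu}|P_{xu}\le\sum_{x\in S}d_xw_x\le\kappa nt .$$

Our parameters satisfy $3\kappa n\le\gamma s_0/2$. So if $t\ge s_0$, then
$$\langle\Phi,B\rangle\ge\gamma t^2-3\kappa nt\ge\gamma s_0^2/2\ge aN^2.$$
Since $\|B\|_F\le N$, we get $\|\Phi\|_F\ge aN$. By (5.4), Lemma 5.4 applies to $X_S$, whose second moment matrix is a principal submatrix of $M$. Hence $\|M\|_F\ge a^2N/4$, which is (5.5).

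#### 5.4.4. Consequence of optimality

Let $\widehat M$ be the minimizer, with associated vector $\widehat w$. Put $t=\sum_{x\in S}\widehat w_x$, so that $t\le N$. For any candidate $M^I$, the first-order optimality condition is
$$\langle\widehat M,M^I\rangle+\lambda N\langle\widehat w,\mathbf 1_I\rangle\ge\|\widehat M\|_F^2+\lambda N\|\widehat w\|^2 .$$
We have $\langle\widehat w,\mathbf 1_I\rangle\le t$, and (c) gives $\|\widehat w\|^2\ge2s_0$. There are two cases.

- If $t<s_0$, then $\langle\widehat M,M^I\rangle\ge\lambda Ns_0\ge\theta N^2$.
- If $t\ge s_0$, then (5.5) gives $\langle\widehat M,M^I\rangle\ge2\lambda N^2-\lambda N^2\ge\theta N^2$.

Because $\widehat M\succeq0$, in either case
$$\theta N^2\le\langle\widehat M,M^I\rangle\le\Big(\sum_{x\in I}\widehat M_{xx,xx}^{1/2}\Big)^2 .$$
So every candidate set $I$ contains a node $x$ with $(x,x)\in H$. Consequently, fewer than $\zeta n$ nodes $x\in S$ have $(x,x)\in\Gamma\setminus H$.

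Let $J=\{x\in S:(x,x)\in H\}$. Using (5.4) and $\operatorname{tr}\widehat M\le N$, we conclude that
$$|J|\ge(1-3\zeta)n,\qquad|H|\le N/\theta .$$

#### 5.4.5. Exactness on the inliers

Each draw in Step 2 is a pair $(u,u)$ with $u\in J$ with probability at least $\alpha\theta/2$. Condition on this happening for all $L$ draws. The draws are then independent and uniform on these pairs.

The mean of the average in (2.1) is now within $6\zeta$ of $s(x,y)$. For undamaged inliers $x,y$, (5.3) places it within $\gamma/4$ of $\gamma\mathbf 1\{x=y\}$. Each such pair is misclassified with probability at most $e^{-L\gamma^2/32}\le N^{-3}$.

One repetition of Step 2 therefore succeeds with probability at least $(\alpha\theta/2)^L(1-1/N)$. All repetitions fail with probability at most $e^{-(N-1)}$. ∎

### 5.5. Proof of Theorem 3.2

Call a set of pairs *exact* if it has the property in Theorem 3.1. Let $\sigma$ be a maximal matching in an exact set.

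Suppose that $\sigma$ omits the true pair of an undamaged inlier. By maximality and exactness, one of that inlier's two copies is matched to an outlier or a damaged node. There are $2(m+b)$ such nodes in the two graphs, and each blocks at most one true pair. Hence
$$f(\sigma)\ge n-2m-3b. \tag{5.6}$$
It therefore suffices to show that $\Gamma(\widehat\sigma)$ is exact.

Any matching has at most $2m$ pairs that involve an outlier. So Lemma 5.5 gives, for every matching $\sigma$,
$$|\operatorname{val}(\sigma)-\gamma f(\sigma)^2|\le2n^{1.6}+2\varepsilon n^2+4mN=O(c\gamma^2n^2).$$
By Theorem 3.1 and (5.6), some matching considered in Step 3 has $n-f(\sigma)=O(c\gamma^2n)$. Since $\widehat\sigma$ has at least as large a value, $n-f(\widehat\sigma)=O(c\gamma n)$.

Also $|\widehat\sigma|\le n+m$. The uniform distributions on $\widehat\sigma$ and on the true pairs are thus within $O(c\gamma)$ in total variation. For small $c$, the average defining $\Gamma(\widehat\sigma)$ is within $\gamma/6$ of $s(x,y)$. By (5.3), $\Gamma(\widehat\sigma)$ is exact. ∎

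### 5.6. Proof of Theorem 3.3

In this section $N=n$ and $A=W$, and $B$ is the $0$–$1$ adjacency matrix of $G'$. The number of disagreements under a bijection $\pi$ is a constant minus $\operatorname{val}(\pi)$, so we maximize $\operatorname{val}$.

Label $G'$ so that the identity is optimal, and put $D=W\circ B$. Set $\beta=\eta/20$, $\delta=\delta(\beta)$ and $\theta=\beta^4/16$. We assume that $\|W\|\le C_0\sqrt n$ and that Lemma 5.4 holds with $a=\beta$.

#### 5.6.1. Choice of seeds

Consider the following marking process, used only in the analysis. As long as some $h\in\{\pm1\}^n$ has $|(Dh)_x|\ge\beta n$ at $\beta n$ or more unmarked nodes $x$, record $h$ and mark those nodes. This produces vectors $h_1,\dots,h_r$ with $r\le1/\beta$. At the end,
$$\sum_{x\text{ unmarked}}|(Dh)_x|\le2\beta n^2$$
for all $h\in\{\pm1\}^n$. By convexity, the same holds for all $h\in[-1,1]^n$.

For each $j\le r$, draw $K'$ independent uniform nodes $u$. Put $(x,y)$ in $\Gamma$ if, for some $j$, the average of $h_j(u)W_{xu}B_{yu}$ over these nodes has absolute value at least $\beta/2$.

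The true pair of a marked node is missed with probability at most $e^{-K'\beta^2/8}$. For fixed $j$ and $y$, the norm bound on $W$ shows that the mean of the average has absolute value above $\beta/4$ for only $O(\beta^{-2})$ nodes $x$. Every other pair passes the $j$th test with probability at most $2e^{-K'\beta^2/32}$.

Take $K'=\lceil C\beta^{-2}\log(1/\beta)\rceil$. By Markov's inequality, some choice of seeds gives $|\Gamma|\le\delta n^2$ and misses at most $\beta n$ marked nodes. For $I=\{x:(x,x)\in\Gamma\}$ we then have
$$\sum_{x\notin I}|(Dh)_x|\le3\beta n^2\qquad\text{for all }h\in[-1,1]^n. \tag{5.7}$$

The set $\Gamma$ is determined by $rK'$ pairs and their signs. The algorithm tries all such choices, performs the steps below for each, and keeps the best bijection.

#### 5.6.2. Convex optimization

Optimize over the joint second moments of flat matrices $X,Y$ supported on $\Gamma$:
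$$\min\|M\|_F^2\quad\text{subject to}\quad\langle\mathbb EX^\top WY,B\rangle\ge\beta n^2 .$$
Here $M$ is the second moment matrix of $X$. Define $H$ from the minimizer $\widehat M$ as in Step 1, and put $H=\varnothing$ if the program is infeasible. Then $|H|\le n/\theta$. By Lemma 5.4, every feasible point has $\|M\|_F^2\ge\theta n^2$.

Let $J=\{x:(x,x)\in H\}$ and $Q=I\setminus J$. We claim that
$$|\mathbf 1_Q^\top Dh|<\beta n^2\qquad\text{for all }h\in[-1,1]^n\text{ supported on }I. \tag{5.8}$$
Otherwise $X=\operatorname{Diag}(\mathbf 1_Q)$ and $Y=\pm\operatorname{Diag}(h)$ give a feasible point, with $X$-moment matrix $M^Q$. Optimality would then yield
$$\theta n^2\le\|\widehat M\|_F^2\le\langle\widehat M,M^Q\rangle\le\Big(\sum_{x\in Q}\widehat M_{xx,xx}^{1/2}\Big)^2<\theta n^2,$$
a contradiction.

Now let $h\in[-1,1]^n$, and split it into its parts on $I$ and $I^c$. By (5.7), (5.8) and the symmetry of $D$,
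$$|\mathbf 1_{J^c}^\top Dh|\le(3+1+3)\beta n^2 .$$
Since $\mathbf 1^\top D\mathbf 1-\mathbf 1_J^\top D\mathbf 1_J=\mathbf 1_{J^c}^\top D\mathbf 1+\mathbf 1_{J^c}^\top D\mathbf 1_J$, the set $H$ contains a matching whose value is within $14\beta n^2$ of the optimum.

#### 5.6.3. Rounding

For a matching in $H$ with indicator vector $z$, the value is $z^\top\Theta z$, where $\Theta_{xy,uv}=W_{xu}B_{yv}$ is indexed by $H$. Since $\|\Theta\|_F\le n/\theta$, at most $k=(\theta\beta)^{-2}$ eigenvalues $\mu_i$ exceed $\beta n$ in absolute value. Let $e_i$ be corresponding orthonormal eigenvectors. As $\|z\|^2\le n$,
$$\Big|z^\top\Theta z-\sum_i\mu_i\langle e_i,z\rangle^2\Big|\le\beta n^2 .$$

Round the entries of each $e_i$ to multiples of $n^{-2}$. This changes the sum by $O(\sqrt n)$. The numbers $n^2\langle e_i,z\rangle$ become integers of absolute value at most $n^3$. Using base $2n^3+1$, they can all be encoded in one additive edge weight of size $n^{O(k)}$.

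Add $n$ dummy nodes on each side, joined with weight zero to every node on the other side. Matchings in $H$ then extend to perfect matchings of the same weight. By Lemma 5.3, we can find a matching in $H$ for every attainable weight. The best of these, $\sigma$, has value within $3\beta n^2$ of the best matching in $H$.

Finally, extend $\sigma$ by a uniformly random bijection between the unmatched nodes. The expected change in value is a sum of three terms of the form $g^\top Wh$ with $g,h\in[-1,1]^n$. Its absolute value is at most $3\|W\|n\le\beta n^2$. The method of conditional expectations finds an extension at least as good as the average.

The total loss is at most $18\beta n^2<\eta n^2$, and the running time is $n^{\operatorname{poly}(1/\eta)}$. ∎
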